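\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sk}{sk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm-tits}{Theorem~\ref{thm: tits}}
\newtheorem*{thm-structure}{Proposition~\ref{prop: series} and Theorem~\ref{thm: embedding}}
\newtheorem*{thm-spine}{Theorem~\ref{thm: spine} and Corollary~\ref{cor: bounds}}
\newtheorem*{cor-relhyp}{Corollary~\ref{cor: relhyp}}

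\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rem}{Remark}

\begin{document}

\title[The Tits alternative for automorphisms of GBS groups]{The Tits alternative for outer automorphism groups of generalized Baumslag-Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Tits alternative, generalized Baumslag-Solitar groups, outer automorphisms, deformation spaces, Lipschitz metric}

\begin{abstract}
Let $G$ be the fundamental group of a finite graph of groups whose vertex and edge groups are all isomorphic to $\Z^n$. We prove that every subgroup of $\Out(G)$ is virtually solvable or contains a nonabelian free group. For nonsolvable $G$ this rests on two results. First, $\Out(G)$ has a normal subgroup, with well-understood quotient, each of whose finitely generated subgroups preserves a finitely generated free subgroup $L\leq G$ and virtually embeds into $\Out(L)\times\Z$. Second, the deformation space of $G$, which may be infinite-dimensional, always contains an invariant contractible complex of finite dimension. As applications, we show that $\Out(G)$ is boundary amenable for nonsolvable $G$, and we obtain the Tits alternative for outer automorphism groups of graphs of torsion-free hyperbolic groups with cyclic edge groups.
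\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{generalized Baumslag-Solitar (GBS) group of rank $n\geq 1$} is a group $G$ that acts cocompactly on a simplicial tree with all vertex and edge stabilizers isomorphic to $\Z^n$. The groups $\BS(p,q)=\langle a,t\ |\ ta^pt^{-1}=a^q\rangle$ are examples of rank 1. Unless $G$ is solvable, its minimal actions of this kind form a single \emph{deformation space} $\cD$ in the sense of Forester \cite{Fo02}. This space is contractible \cite{Cl05,GL07}, and it plays the same role for $\Out(G)$ that Culler-Vogtmann Outer space plays for the outer automorphism group $\Out(F_r)$ of a free group.

The analogy has been pursued for \emph{individual} automorphisms. Meinert \cite{Me15} introduced the Lipschitz metric on deformation spaces and used it to construct train track maps for irreducible automorphisms of many GBS groups; see also \cite{Ly22,Pa22}. For free groups, one of the main achievements of train track theory concerns \emph{subgroups}. Bestvina-Feighn-Handel \cite{BFH00,BFH05} proved that $\Out(F_r)$ satisfies the \emph{Tits alternative}: each of its subgroups, finitely generated or not, is virtually solvable or contains a nonabelian free group. Horbez \cite{Ho14} extended this to free products, that is, to deformation spaces with trivial edge stabilizers.

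Much less is known about the subgroups of $\Out(G)$ when $G$ is a GBS group. In rank 1, Levitt \cite{Le07} showed that the full group $\Out(G)$ is virtually nilpotent or contains a nonabelian free group, and he described it when $G$ is virtually $F_r\times\Z$. For graphs of groups with a single loop, $\Out(G)$ was analyzed by Collins-Levin \cite{CL83} and Clay \cite{Cl09} in rank 1, and recently by Andrew-Hughes-Valiunas \cite{AHV26} in higher rank. Already $\Out(\BS(2,4))$ is infinitely generated and has unbounded torsion. We prove the Tits alternative with no restriction on the graph of groups or on the rank:

\begin{thm-tits}
Let $G$ be a GBS group of any rank. Every subgroup of $\Out(G)$, and every subgroup of $\Aut(G)$, is virtually solvable or contains a nonabelian free group.
\end{thm-tits}

One cannot obtain this by embedding $\Out(G)$, or even its finitely generated subgroups, into a product of linear groups and groups $\Out(F_r)$. Indeed, a finitely generated subgroup of $\Out(G)$ may contain the Pr\"ufer group $\Z[\frac12]/\Z$ (Example~\ref{ex: pruefer}). The proof instead combines the following two results.

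\subsubsection*{Invariant free subgroups}

We will show that the complicated part of $\Out(G)$ consists locally of free group automorphisms, both algebraically and with respect to the Lipschitz metric $d_{Lip}$.

\begin{thm-structure}
Let $G$ be a nonsolvable GBS group of rank $n$, let $T\in\cD$, and let $\beta$ be the first Betti number of $G\backslash T$. There are normal subgroups $K\leq R$ of $\Out(G)$ with the following properties:
\begin{enumerate}
\item $\Out(G)/R$ embeds into $\Out(F_\beta)\times\GL_{n^2}(\Q)$, and into $\Out(F_\beta)$ if $n=1$;
\item $R/K$ is metabelian;
\item for every finitely generated $H\leq K$ there is a finitely generated free subgroup $L\leq G$ such that a finite-index subgroup of $H$ embeds into $\Out(L)\times\Z$. The map to $\Out(L)$ is given by restriction to $L$, and it changes the displacements $d_{Lip}(T,T\phi)$ by a bounded additive error.
\end{enumerate}
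\end{thm-structure}

The idea is to label each cell of $T$ by a point of the rational torus $(\Q/\Z)^n$. An equivariant map between trees can only enlarge stabilizers. As a consequence, an element of $K$ transforms labels by finitely many maps $z\mapsto Az+q$ in which the matrix $A$ is \emph{integral}. For suitable $m$, all of these maps preserve the finite set of points of order dividing $m$. The cells with such labels form an invariant subforest of $T$, and $L$ acts freely and cocompactly on one of its components.

\subsubsection*{A finite-dimensional spine}

The rank of $L$ depends on $H$, so the Tits alternative for $K$ requires uniform bounds from another source. Clay \cite{Cl09} and Guirardel-Levitt \cite{GL07} constructed deformation retracts of deformation spaces that are finite-dimensional under additional hypotheses, and Clay gave an example in which his retract is infinite-dimensional. We use a different subcomplex and prove:

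\begin{thm-spine}
Let $G$ be a nonsolvable GBS group of any rank. The spine of $\cD$ contains an $\Out(G)$-invariant contractible subcomplex of finite dimension. The group $\Out(G)$ has finite rational cohomological dimension, and its finite subgroups have abelian subgroups of uniformly bounded index.
\end{thm-spine}

\subsubsection*{Applications}

For nonsolvable $G$, we deduce that the solvable subgroups of $\Out(G)$ have bounded Hirsch length and that $\Out(G)$ is boundary amenable. In rank 1, higher rank lattices have finite image in $\Out(G)$ (Corollary~\ref{cor: consequences}).

GBS groups also arise as building blocks of cyclic splittings. Ascari, Casals-Ruiz, and Kazachkov \cite{ACK25} described the outer automorphism groups of many one-ended graphs of groups with cyclic edge groups in terms of twists and automorphisms of vertex groups and GBS groups. Combining Theorem~\ref{thm: tits} with a theorem of Horbez \cite{Ho14}, we obtain:

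\begin{cor-relhyp}
Let $W$ be a torsion-free group that is hyperbolic relative to finitely many GBS groups. Then $\Out(W)$ satisfies the Tits alternative. This applies to the fundamental group of every finite graph of torsion-free hyperbolic groups with cyclic edge groups.
\end{cor-relhyp}

\begin{rem}
The theorem of Bestvina-Feighn-Handel is an input to our argument, and we do not reprove it. No train track theory for GBS groups is needed. The preprint \cite{Ho14} is used only for Corollary~\ref{cor: relhyp}.
\end{rem}

\noindent\textbf{Structure of this paper}\quad Section~\ref{sec: GBS} collects background on GBS groups. In Section~\ref{sec: free} we define $K$ and construct invariant free subgroups. In Section~\ref{sec: spine}, which is independent of Section~\ref{sec: free}, we construct the finite-dimensional spine. Section~\ref{sec: tits} contains the proof of the Tits alternative and the applications.

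\section{Generalized Baumslag-Solitar groups}
\label{sec: GBS}

A \emph{$G$-tree} is a simplicial tree with a minimal action of $G$ without inversions; see \cite{Se,CM87,GL07} for background. A \emph{cell} is a vertex or an edge, and $G_x$ denotes the stabilizer of a cell $x$. An element or subgroup of $G$ is \emph{elliptic} if it fixes a point. Any other element $g$ is \emph{hyperbolic} and translates along an axis by an amount $l(g)>0$. We write $\ad_g$ for the automorphism $h\mapsto ghg^{-1}$.

Throughout, $G$ is a GBS group of rank $n$ and $T_0$ is a cocompact $G$-tree whose stabilizers are isomorphic to $\Z^n$. This tree is locally finite, and any two of its stabilizers are commensurable. If $T_0$ is a point or a line then $G$ is polycyclic, and if $G$ fixes an end of $T_0$ then $G$ is metabelian. In all other cases $T_0$ is \emph{irreducible}, meaning that some nonabelian free subgroup of $G$ acts freely. Thus, $T_0$ is irreducible exactly when $G$ is nonsolvable. The following fact is well known.

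\begin{lem}
\label{lem: invariant}
If $T_0$ is neither a point nor a line then every automorphism of $G$ preserves the set of elliptic subgroups.
\end{lem}

\begin{proof}
The image $A$ of a vertex stabilizer under an automorphism is abelian and commensurable with all its conjugates. If $A$ contained hyperbolic elements, they would share an axis and this axis would be $G$-invariant, contrary to minimality. Hence all elements of $A$ are elliptic. Being finitely generated, $A$ is elliptic.
\end{proof}

\emph{From now until the end of Section~\ref{sec: spine}, we assume that $G$ is nonsolvable.}

\subsection{The deformation space}

Let $\cD$ be the set of equivariant isometry classes of metric $G$-trees with the same elliptic subgroups as $T_0$. For $T\in\cD$ and $\Phi\in\Aut(G)$, precomposing the action with $\Phi$ gives a tree $T\Phi$, which lies in $\cD$ by Lemma~\ref{lem: invariant}. This defines an action of $\Out(G)$ on $\cD$.

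Between any two trees of $\cD$ there is an equivariant map that sends vertices to vertices and is linear on edges. It is surjective by minimality. An equivariant map $T\to T\Phi$ is the same as a map $f\colon T\to T$ with $f(gx)=\Phi(g)f(x)$, and we say that $f$ \emph{represents} $\Phi$. Let $\sigma(T,T\Phi)$ be the infimum of the Lipschitz constants of such maps. The Lipschitz distance of \cite{Me15} from $T$ to $T\Phi$ is $d_{Lip}(T,T\Phi)=\log\sigma(T,T\Phi)$.

Let $\Pi$ be the finite set of primes that divide $[G_v:G_e]$ for some edge $e$ of $T_0$ with endpoint $v$.

\begin{lem}
\label{lem: primes}
Let $T\in\cD$. All cell stabilizers of $T$ are isomorphic to $\Z^n$ and commensurable with those of $T_0$. If $e$ is an edge of $T$ with endpoint $v$ then all prime factors of $[G_v:G_e]$ lie in $\Pi$.
\end{lem}

\begin{proof}
Equivariant maps $T_0\to T\to T_0$ provide an edge $e_0$ and a vertex $v_0$ of $T_0$ with $G_{e_0}\leq G_e\leq G_v\leq G_{v_0}$. The generalized index $[A:A\cap A']/[A':A\cap A']$ of commensurable subgroups is multiplicative. Following the path from $e_0$ to $v_0$, we see that $[G_{v_0}:G_{e_0}]$ is a product of powers of primes in $\Pi$.
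\end{proof}

\subsection{The affine representation}
\label{sec: affine}

Fix a vertex stabilizer $A$ of $T_0$ and put $V=A\otimes\Q\cong\Q^n$. Every elliptic element $g$ has a positive power $g^m\in A$, and we define $\iota(g)=g^m\otimes\frac1m\in V$. On each elliptic subgroup, $\iota$ is an injective homomorphism. For a cell $x$ of a tree in $\cD$, the subgroup $\Lambda_x=\iota(G_x)$ is a lattice in $V$.

For $\Phi\in\Aut(G)$ there is a unique $\Delta(\Phi)\in\GL(V)$ such that
$$\iota(\Phi(g))=\Delta(\Phi)\iota(g)\quad\text{for all elliptic }g\in G.$$
The map $\Delta$ is a homomorphism, and we abbreviate $\Delta(\ad_g)$ to $\Delta(g)$. We have $\Lambda_{gx}=\Delta(g)\Lambda_x$.

Let $E\leq G$ be the characteristic subgroup generated by the elliptic elements, and let $\pi\colon G\to F=G/E$ be the projection. For every $T\in\cD$ the group $F$ is the fundamental group of the graph $G\backslash T$. It is thus free of finite rank $\beta$. An elliptic element centralizes a finite-index subgroup of $A$, so the action of $G$ on $V$ factors through $F$.

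The next construction is classical; compare \cite{Kr90,CV15}.

\begin{lem}
\label{lem: rho}
There is a homomorphism $\rho=(b,\pi)\colon G\to V\rtimes F$ such that $b(g)=\iota(g)$ for all elliptic $g\in G$.
\end{lem}

\begin{proof}
The Bass-Serre presentation of $G$ is generated by finitely many vertex groups and stable letters. Send an element $g$ of one of these vertex groups to $(\iota(g),1)$ and a stable letter $t$ to $(0,\pi(t))$. The identity $\iota(hgh^{-1})=\Delta(h)\iota(g)$ shows that the relations are preserved. It also shows that $b=\iota$ on all conjugates of the vertex groups.
\end{proof}

We fix this $\rho$. The map $b$ is a \emph{cocycle}, i.e., $b(gh)=b(g)+\Delta(g)b(h)$. Put
$$L_\infty=b^{-1}(0)\qquad\text{and}\qquad N=\ker\rho\leq L_\infty.$$
The subgroup $L_\infty$ contains the stable letters, so $\pi(L_\infty)=F$. It has no nontrivial elliptic element. Hence it acts freely on every $T\in\cD$ and is a free group, in general of infinite rank.

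\section{Invariant free subgroups}
\label{sec: free}

\subsection{A normal series}

Let $\cA$ be the algebra of endomorphisms of $V$ that commute with $\Delta(G)$. An automorphism $\Phi$ acts on $\cA$ through conjugation by $\Delta(\Phi)$, and inner automorphisms act trivially.

\begin{de}
Let $R$ be the kernel of the natural homomorphism $\Out(G)\to\Out(F)\times\GL(\cA)$. Let $\widetilde K=\{\Phi\in\Aut(G)\ |\ \rho\circ\Phi=\rho\}$, and let $K$ be the image of $\widetilde K$ in $\Out(G)$.
\end{de}

Every $\Phi\in\widetilde K$ preserves $L_\infty$ and $N$. It satisfies $\Delta(\Phi)=1$, because $b=\iota$ on elliptic elements.

\begin{prop}
\label{prop: series}
The group $\Out(G)/R$ embeds into $\Out(F_\beta)\times\GL_{n^2}(\Q)$, and into $\Out(F_\beta)$ if $n=1$. The group $K$ is normal in $\Out(G)$ and contained in $R$, and $R/K$ is metabelian.
\end{prop}

\begin{proof}
The first statement holds because $\dim\cA\leq n^2$ and because the action on $\cA$ is trivial if $n=1$.

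Let $\widetilde R$ be the group of all $\Phi\in\Aut(G)$ that satisfy $\pi\circ\Phi=\pi$ and act trivially on $\cA$. It contains $\widetilde K$ and surjects onto $R$. For $\Phi\in\widetilde R$ and $g\in G$ we have $\Delta(\Phi)\Delta(g)\Delta(\Phi)^{-1}=\Delta(\Phi(g))=\Delta(g)$. Thus $\Delta(\Phi)$ lies in $\cA$, and hence in the center of $\cA$.

Let $Z$ be the vector space of cocycles $G\to V$. A cocycle $c$ is a homomorphism on each elliptic subgroup, so there is a unique endomorphism $\theta_c$ of $V$ with $c=\theta_c\circ\iota$ on elliptic elements. For elliptic $g$ and arbitrary $h$ we have $c(hgh^{-1})=\Delta(h)c(g)$, whence $\theta_c\in\cA$. The cocycle $c-\theta_c\circ b$ vanishes on $E$. Therefore $Z=Z_0\oplus\cA b$, where $Z_0$ consists of the cocycles that factor through $F$.

The group $\widetilde R$ acts on $Z$ by precomposition. It fixes $Z_0$ pointwise, and $\Phi$ acts on $Z/Z_0\cong\cA$ as multiplication by the central element $\Delta(\Phi)$. The resulting group of linear maps is therefore metabelian. An element of $\widetilde R$ acts trivially if and only if it fixes $b$, so the kernel of the action is $\widetilde K$. Hence $R/K$ is metabelian.

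We have also shown that $\widetilde K$ is the group of automorphisms that induce the identity on $F$ and fix every cocycle. For $\Psi\in\Aut(G)$ the map $c\mapsto\Delta(\Psi)^{-1}\circ c\circ\Psi$ permutes $Z$, so $\widetilde K$ is normal in $\Aut(G)$.
\end{proof}

\subsection{Forests of bounded denominator}

Let $T\in\cD$ and choose one cell from each $G$-orbit. If $x_0$ is a chosen cell and $x=gx_0$, define the \emph{position} of $x$ as
$$p(x)=b(g)+\Lambda_x\in V/\Lambda_x.$$
This is well defined, since $b(gh)=b(g)+\Delta(g)\iota(h)$ for $h\in G_{x_0}$. The cocycle identity gives
\begin{equation}
\label{eq: position}
p(gx)=b(g)+\Delta(g)p(x)\quad\text{for all cells $x$ and all $g\in G$.}
\end{equation}

\begin{de}
For an integer $m\geq 1$, let $T[m]$ be the set of cells $x$ of $T$ with $m\cdot p(x)=0$.
\end{de}

As $V/\Lambda_x$ is a torsion group, any given cell lies in $T[m]$ for all \emph{sufficiently divisible} $m$, i.e., for all multiples of some positive integer.

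\begin{lem}
\label{lem: cofinite}
The set $T[m]$ is a finite union of $L_\infty$-orbits.
\end{lem}

\begin{proof}
It is $L_\infty$-invariant by (\ref{eq: position}). Let $x_0$ be a chosen cell. We have $gx_0\in T[m]$ if and only if the vector $z(g)=\Delta(g)^{-1}b(g)$ lies in $\frac1m\Lambda_{x_0}$. This leaves $m^n$ possibilities for $z(g)$ modulo $\Lambda_{x_0}$.

Suppose that $z(g)\equiv z(g')$ modulo $\Lambda_{x_0}$. For $h\in G_{x_0}$ we have $z(g'h)=z(g')+\iota(h)$, so we can arrange that $z(g)=z(g')$ without changing $g'x_0$. Then $b(g'g^{-1})=\Delta(g')(z(g')-z(g))=0$. Thus $gx_0$ and $g'x_0$ lie in the same $L_\infty$-orbit.
\end{proof}

The next lemma is the key observation.

\begin{lem}
\label{lem: denominators}
Let $\Phi\in\widetilde K$, and let $x,y$ be cells with $\Phi(G_x)\leq G_y$. For all sufficiently divisible $m$ the following holds: if $g\in G$ and $gx\in T[m]$ then $\Phi(g)y\in T[m]$.
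\end{lem}

\begin{proof}
Since $\Delta(\Phi)=1$, we have $\Lambda_x\subseteq\Lambda_y$. Let $\xi,\eta\in V$ represent $p(x)$ and $p(y)$, and let $m$ be such that $m(\eta-\xi)\in\Lambda_y$. If $gx\in T[m]$ then
$$m\bigl(b(g)+\Delta(g)\xi\bigr)\in\Delta(g)\Lambda_x\subseteq\Delta(g)\Lambda_y.$$
Adding $\Delta(g)m(\eta-\xi)$ gives $m(b(g)+\Delta(g)\eta)\in\Delta(g)\Lambda_y$. Now $\rho(\Phi(g))=\rho(g)$. Hence $\Delta(g)\Lambda_y=\Lambda_{\Phi(g)y}$, and $b(g)+\Delta(g)\eta$ represents $p(\Phi(g)y)$ by (\ref{eq: position}).
\end{proof}

\begin{prop}[Existence of invariant free subgroups]
\label{prop: invariant subgroup}
Let $\Phi_1,\ldots,\Phi_k\in\widetilde K$ and let $X\subset L_\infty$ be finite. There is a finitely generated subgroup $L\leq L_\infty$ that contains $X$ and satisfies $\Phi_i(L)=L$ for all $i$.
\end{prop}

\begin{proof}
We may assume that the list of automorphisms is closed under inversion. Let $f_i\colon T\to T$ represent $\Phi_i$, send vertices to vertices, and be linear on edges. If $y$ is a cell in the image of a closed cell $x$ under $f_i$ then $\Phi_i(G_x)\leq G_y$.

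We apply Lemma~\ref{lem: denominators} to finitely many triples. First take all $(\mathrm{id},x,y)$ where $x$ is a chosen edge and $y$ is an endpoint of $x$. Then take all $(\Phi_i,x,y)$ where $x$ is a chosen cell and $y$ is a cell of $f_i(x)$. We conclude that, for sufficiently divisible $m$, the set $T[m]$ is a subforest of $T$ and $f_i(T[m])\subseteq T[m]$ for all $i$.

Fix a vertex $o$. We may also assume that $T[m]$ contains $o$, the segments $[o,f_i(o)]$, and the segments $[o,go]$ for $g\in X$. Let $Y$ be the component of $T[m]$ containing $o$, and let $L$ be its stabilizer in $L_\infty$. An element of $L_\infty$ that maps some point of $Y$ into $Y$ lies in $L$. Hence $X\subset L$, and $L\backslash Y$ is finite by Lemma~\ref{lem: cofinite}. As $L$ acts freely on the tree $Y$, it is finitely generated.

The set $f_i(Y)\subseteq T[m]$ is connected and contains $f_i(o)\in Y$, so it lies in $Y$. For $g\in L$, the element $\Phi_i(g)\in L_\infty$ maps $f_i(o)\in Y$ to $f_i(go)\in Y$. Thus $\Phi_i(L)\leq L$, and the same holds for $\Phi_i^{-1}$.
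\end{proof}

\subsection{Comparison with Outer space}

If a finitely generated nonabelian subgroup $L\leq G$ acts freely on $T$ then its minimal subtree $T_L$ defines a point in the Outer space of $L$.

\begin{thm}
\label{thm: embedding}
Let $H\leq K$ be finitely generated and $T\in\cD$. There exist a finitely generated nonabelian free subgroup $L\leq G$ acting freely on $T$, a finite-index subgroup $H_0\leq H$, and an injective homomorphism $H_0\to\Out(L)\times\Z$ with the following properties. Its first component $\phi\mapsto\phi_L$ is obtained by restricting a representative of $\phi$ that preserves $L$, and
$$\sup_{\phi\in H_0}\bigl|d_{Lip}(T,T\phi)-d_{Lip}(T_L,T_L\phi_L)\bigr|<\infty.$$
\end{thm}

\begin{proof}
If $N$ is trivial then so is $K$, and there is nothing to prove. Otherwise, let $1\neq u\in N$. As $T$ is not a line, some conjugate $w\in N$ of $u$ has a different axis, so $u$ and $w$ do not commute. Let $\Sigma$ be a finite generating set of $G$ that contains 1. Let $X$ consist of the stable letters and the elements $sus^{-1}$ and $sws^{-1}$ for $s\in\Sigma$.

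Apply Proposition~\ref{prop: invariant subgroup} to $X$ and to representatives in $\widetilde K$ of a finite generating set of $H$. We obtain a free group $L$ of finite rank $r\geq 2$ with $\pi(L)=F$. The image in $\Out(G)$ of
$$M=\{\Phi\in\widetilde K\ |\ \Phi(L)=L\}$$
contains $H$.

\emph{Step 1: Restriction $M\to\Aut(L)$ is injective.} Suppose that $\Phi\in M$ fixes $X$ pointwise, and let $s\in\Sigma$. The element $s^{-1}\Phi(s)$ lies in $N$ and commutes with both $u$ and $w$. Since $N$ is free, it is trivial. Thus $\Phi=\mathrm{id}$.

\emph{Step 2: Passing to $\Out(L)$.} We first define a homomorphism $\delta\colon M\to\Z$, which accounts for the center of $F$. If $\beta\neq 1$, put $\delta=0$. If $\beta=1$, write $F=\langle t\rangle$. Then $L$ has a basis in which one element maps to $t$ and the others lie in $L\cap N=\ker(\pi|_L)$. The abelianization of $L\cap N$ is therefore a free $\Z[t^{\pm1}]$-module of rank $r-1\geq 1$. Each $\Phi\in M$ acts linearly on it, and we write the determinant as $\pm t^{\delta(\Phi)}$. If $\Phi$ restricts to conjugation by $g\in L$ with $\pi(g)=t^k$ then $\delta(\Phi)=(r-1)k$.

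Let $I=M\cap\{\ad_g\ |\ g\in L\}$. This normal subgroup of $M$ contains $\ad_g$ for all $g\in L\cap N$. We claim that restriction and $\delta$ induce an embedding
$$M/I\hookrightarrow\Out(L)\times\Z/\delta(I).$$
An element of the kernel has a representative $\Phi$ with $\delta(\Phi)=0$ that agrees on $L$ with $\ad_g$ for some $g\in L$. As $\pi\circ\Phi=\pi$ and $\pi(L)=F$, the element $\pi(g)$ is central in $F$. It is therefore trivial: for $\beta\neq 1$ the center of $F$ is trivial, and for $\beta=1$ we use $\delta(\Phi)=0$. Thus $g\in L\cap N$, and $\Phi=\ad_g\in I$ by Step~1.

\emph{Step 3: The homomorphism $M/I\to\Out(G)$ has finite kernel.} The group of all $g\in G$ with $\ad_g\in M$ normalizes $L$, and so it acts on the finite graph $L\backslash T_L$. It suffices to show that $\ad_g\in I$ whenever such a $g$ acts trivially on this graph.

In that case, $g$ agrees on $T_L$ with some $g'\in L$. Hence $\ad_g$ and $\ad_{g'}$ agree on $L$. Moreover, $g^{-1}g'$ is elliptic, so $\pi(g')=\pi(g)$. Since $\ad_g\in\widetilde K$, the element $\pi(g)$ is central in $F$ and $\Delta(g)=1$. Thus $\rho(g')=(0,\pi(g))$ is central in $V\rtimes F$, and $\ad_{g'}\in I$. By Step~1 we have $\ad_g=\ad_{g'}$.

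The group $\Out(L)$ is virtually torsion-free, so by Step~2 the group $M/I$ has a torsion-free subgroup of finite index. This subgroup embeds into $\Out(L)\times\Z$; if $\Z/\delta(I)$ is finite, it even embeds into $\Out(L)$. By Step~3 it also embeds into $\Out(G)$. We let $H_0$ be the intersection of its image with $H$.

\emph{Step 4: Lipschitz distances.} For $\Phi\in M$ and a finite set $\Omega\subset G$, put
$$\lambda_\Omega(\Phi)=\inf_{x\in T}\max_{s\in\Omega}d(x,\Phi(s)x).$$
We write $\preceq$ and $\asymp$ for inequality and equality up to multiplicative constants that do not depend on $\Phi$. If $\Omega'\subset\langle\Omega\rangle$ then $\lambda_{\Omega'}\preceq\lambda_\Omega$.

We have $\sigma(T,T\Phi)\asymp\lambda_\Sigma(\Phi)$. Indeed, evaluating a representative of $\Phi$ at a basepoint gives $\lambda_\Sigma(\Phi)\preceq\sigma(T,T\Phi)$. Conversely, suppose that $\Phi(\Sigma)$ moves $x$ by at most $D$. For each chosen vertex $v$, the group $G_v$ is finitely generated, so the elliptic group $\Phi(G_v)$ fixes a point at distance $\preceq D$ from $x$. Send $v$ to this point and extend equivariantly and linearly. The resulting map has Lipschitz constant $\preceq D$.

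The same argument applies to $L$, and the nearest point projection $T\to T_L$ is $L$-equivariant and 1-Lipschitz. Hence $\sigma(T_L,T_L\Phi|_L)\asymp\lambda_\Omega(\Phi)$ for a basis $\Omega$ of $L$. Since $\lambda_X\preceq\lambda_\Omega\preceq\lambda_\Sigma$, it remains to show that $\lambda_\Sigma\preceq\lambda_X$.

Suppose that $\Phi(X)$ moves $x$ by at most $D$, and let $s\in\Sigma$. The elements $u'=\Phi(u)$ and $w'=\Phi(w)$ move both $x$ and $x'=\Phi(s)^{-1}x$ by at most $D$. These two points therefore lie within $D/2$ of the axes of $u'$ and $w'$. Consequently, all of $[x,x']$ except for a piece of length $D/2$ at either end lies in both axes. The axes overlap in length at most $l(u')+l(w')\leq 2D$, as otherwise a commutator of $u'$ and $w'^{\pm1}$ would be a nontrivial elliptic element of $N$. Hence $d(x,\Phi(s)x)=d(x,x')\leq 3D$.
\end{proof}

The following example shows that the theorem holds neither for $K$ as a whole nor for all finitely generated subgroups of $\Out(G)$.

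\begin{ex}
\label{ex: pruefer}
Let $G=\langle a,t,x_1,x_2,x_3\ |\ tat^{-1}=a^2,\ x_iax_i^{-1}=a\rangle$ and put $a_k=t^{-k}at^k$, so that $a_{k+1}^2=a_k$. If a word $z$ commutes with $a$ and does not involve $x_i$, let $\mu_i(z)$ be the automorphism that sends $x_i$ to $x_iz$ and fixes the other generators. If $z$ involves neither $x_i$ nor $x_j$, where $i\neq j$, then for $k\geq0$ we have
$$\mu_i(t^{-k}x_jt^k)^{-1}\circ\mu_j(z)\circ\mu_i(t^{-k}x_jt^k)\circ\mu_j(z)^{-1}=\mu_i(t^{-k}zt^k).$$

Let $H\leq\Out(G)$ be generated by all $\mu_i(t^{-1}x_jt)$ and $\mu_i(a)$ and by the inversion of $x_1$. By induction, $H$ contains all $\mu_i(t^{-k}x_jt^k)$ with $k\geq 1$, and hence all $\mu_1(a_k)$. It therefore contains the automorphisms $\gamma_k\colon x_1\mapsto a_k^{-1}x_1a_k$, which lie in $\widetilde K$. We have $\gamma_{k+1}^2=\gamma_k$ and $\gamma_0=\mathrm{id}$. The automorphism $\gamma_1$ is nontrivial by Britton's lemma. It is not inner, since $\langle t,x_2,x_3\rangle$ has trivial centralizer. Thus $H\cap K$ contains $\Z[\frac12]/\Z$, and the finitely generated group $H$ is neither residually finite nor virtually torsion-free.
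\end{ex}

\section{A finite-dimensional spine}
\label{sec: spine}

Let $\cP$ be the set of equivariant isomorphism classes of the simplicial $G$-trees that underlie the trees of $\cD$. We exclude \emph{redundant} vertices, i.e., vertices of valence 2 whose stabilizer fixes both incident edges. We write $T'\leq T$ if $T'$ is obtained from $T$ by collapsing some orbits of edges; these orbits are then determined by $T'$. The geometric realization $|\cP|$ is the \emph{spine} of $\cD$. It is a deformation retract of the projectivized deformation space and hence contractible (\cite[Theorem~6.1]{GL07}; see also \cite[Section~1]{Cl09}).

A tree that lies between two trees of $\cP$ in a sequence of collapses again lies in $\cP$. The collapse of a single orbit of edges preserves the elliptic subgroups if and only if it is \emph{elementary}. This means that the corresponding edge of the quotient graph is not a loop and that its group equals one of the two adjacent vertex groups.

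\subsection{Slopes and skeleta}

Let $T\in\cP$ and let $\Gamma=G\backslash T$ be the quotient graph of groups. Every edge of $\Gamma$ has two \emph{half-edges}. A half-edge at a vertex $v$ is \emph{full} if the edge group is all of $G_v$. By minimality, the half-edge at a vertex of valence 1 is not full. As there are no redundant vertices, at most one half-edge at a vertex of valence 2 is full.

\begin{de}
A \emph{step} is a vertex of $\Gamma$ of valence 2 with a full half-edge. Its \emph{index} is the index of the other edge group in the vertex group. An edge of $\Gamma$ is \emph{interior} if both of its half-edges lie at steps and exactly one of them is full. A \emph{slope} is a component of the union of all steps and interior edges. Its \emph{index} is the product of the indices of its steps.
\end{de}

Every slope is a point or an arc. Indeed, a slope that is a circle would be all of $\Gamma$, and following the full half-edges in $T$ would lead to an end fixed by $G$.

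The \emph{complexity} $\kappa(T)$ is the pair consisting of the product of the indices of all steps and the number of noninterior edges of $\Gamma$. We order these pairs lexicographically, which is a well-ordering.

\begin{lem}
\label{lem: collapse}
Let $T'\in\cP$ be obtained from $T$ by collapsing a single edge $e$ of $\Gamma$.
\begin{enumerate}
\item If $e$ is interior then $T$ and $T'$ have the same noninterior edges, their slopes correspond bijectively with equal indices, and $\kappa(T')=\kappa(T)$.
\item Otherwise, every slope of $T'$ is contained in a slope of $T$, and $\kappa(T')<\kappa(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u\neq w$ be the endpoints of $e$, where $e$ is full at $w$. The new vertex $y$ has group $G_u$. If $e$ is interior then $y$ is a step whose index is the product of the indices of $u$ and $w$, and each remaining half-edge is full exactly if it was full before. This gives (1).

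Conversely, suppose that $y$ is a step. The valences of $u$ and $w$ then add up to 4, and $w$ has valence at least 2. If $u$ had valence 1 then both edge groups at $y$ would lie in $G_w=G_e\neq G_u$, which is impossible. So $u$ and $w$ have valence 2. The second half-edge at $w$ is not full, so the full half-edge at $y$ comes from $u$. Hence $u$ and $w$ are steps and $e$ is interior.

In case (2), the steps of $T'$ are therefore the steps of $T$ other than $u$ and $w$, with unchanged indices, and interior edges of $T'$ are interior in $T$. If $u$ or $w$ is a step, the first entry of $\kappa$ decreases. If not, the first entry is unchanged and the second decreases by 1.
\end{proof}

The collapse of an interior edge is always elementary. Collapsing all of them, we obtain the \emph{skeleton} $\sk(T)\in\cP$. It has no interior edges, and its steps correspond to the slopes of $T$. The map $\sk$ is $\Out(G)$-equivariant. We bound the size of skeleta by the usual Euler characteristic count, as in \cite{BF91,Cl09}.

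\begin{lem}
\label{lem: skeleton}
There is a number $k_0$, depending only on $G$, such that the quotient graph of every skeleton has at most $k_0$ edges and at most $k_0$ steps.
\end{lem}

\begin{proof}
A \emph{summit} is a vertex without full half-edges, or an edge both of whose half-edges are full and lie at steps. If $x\subset T$ is a closed cell that lifts a summit then the fixed point set of $G_x$ is exactly $x$, and every point of $x$ has stabilizer $G_x$. Thus $G_x$ is a maximal elliptic subgroup, and different summits give different conjugacy classes. Maximal elliptic subgroups are vertex stabilizers of $T_0$. Hence there are at most $\nu$ summits, where $\nu$ is the number of vertices of $G\backslash T_0$.

A vertex of valence at most 2 is a step or a summit. Since $\sum_v(\mathrm{val}(v)-2)=2\beta-2$, the vertices of valence at least 3 carry at most $3(2\beta+\nu)$ half-edges. So at most $6\beta+5\nu$ half-edges lie at vertices that are not steps.

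In a skeleton, the edge that is full at a given step is a summit or ends at a vertex that is not a step. There are therefore at most $6\beta+7\nu$ steps, and at most $18\beta+19\nu$ half-edges in total. We may take $k_0=10(\beta+\nu)$.
\end{proof}

We next describe the trees with a given skeleton $S$. For each step $v$ of $S$ choose a lift $\tilde v$, and let $B_v$ be the quotient of $G_{\tilde v}$ by the smaller of the two adjacent edge groups. This finite abelian group acts simply transitively on the nonfull half-edges at $\tilde v$.

Let $C_v=\{U_1<\dots<U_k\}$ be a chain, possibly empty, of proper nontrivial subgroups of $B_v$. The orbits of $U_1,\ldots,U_k,B_v$ on these half-edges form a rooted tree under inclusion. Replace $\tilde v$ equivariantly by this tree, attaching each nonfull half-edge to its $U_1$-orbit and the full half-edge to the root. In the quotient graph, $v$ becomes a slope with $k$ interior edges, whose groups are the preimages of $U_1,\ldots,U_k$ in $G_{\tilde v}$.

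Conversely, the edge groups along a slope form a strictly monotone chain, and the slope is recovered from this chain by the construction just given. Hence the trees with skeleton $S$ correspond bijectively to the families $(C_v)_v$ of such chains.

\subsection{Short trees}

Let $i_0=\prod_{p\in\Pi}p^n$.

\begin{de}
A tree $T\in\cP$ is \emph{short} if all its slopes have index at most $i_0$. We denote the set of short trees by $\cS\subseteq\cP$.
\end{de}

\begin{thm}
\label{thm: spine}
The complex $|\cS|$ is $\Out(G)$-invariant, finite-dimensional, and contractible.
\end{thm}

We will use that two order-preserving maps of posets $f\leq f'$ are homotopic, and that the homotopy preserves any subposet preserved by both \cite[1.3]{Qu78}. Passing to socles, as we do below, is a device familiar from the study of subgroup posets in \cite{Qu78}.

\begin{proof}
Invariance is clear. By Lemma~\ref{lem: skeleton}, a short tree has at most $k_0(1+\log_2 i_0)$ orbits of edges, which bounds the dimension. By Lemma~\ref{lem: collapse}, the set $\cS$ is closed under collapses within $\cP$, and $T$ is short if and only if $\sk(T)$ is.

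To prove contractibility, we add the remaining trees in order of complexity. Let $\cP_{\leq\kappa}$ be the union of $\cS$ with the set of trees of complexity at most $\kappa$, and define $\cP_{<\kappa}$ analogously. It suffices to show that each inclusion $|\cP_{<\kappa}|\subseteq|\cP_{\leq\kappa}|$ is a homotopy equivalence. Indeed, homotopy groups commute with increasing unions of subcomplexes, so well-ordered induction then shows that $|\cS|\subseteq|\cP|$ is a homotopy equivalence.

The set $\cP_{\leq\kappa}\setminus\cP_{<\kappa}$ is the union of the fibers $\sk^{-1}(S)$ over the skeleta $S$ of complexity $\kappa$ that are not short. By Lemma~\ref{lem: collapse}, trees in two different such fibers are incomparable. We may thus consider one such $S$ at a time.

\emph{Step 1: The piece attached for $S$.} Consider pairs consisting of a family of chains $(C_v)_v$ as above and a set of \emph{retained} edges of $G\backslash S$. Such a pair defines a $G$-tree: insert the chains, and then collapse the edges of $S$ that are not retained. Let $\cQ$ be the set of pairs whose tree lies in $\cP$, ordered by inclusion. Let $\cQ'\subset\cQ$ consist of the pairs in which some edge is not retained.

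The natural map $\cQ\to\cP$ preserves the order. It sends $\cQ'$ into $\cP_{<\kappa}$ by Lemma~\ref{lem: collapse}(2), and it sends $\cQ\setminus\cQ'$ bijectively onto $\sk^{-1}(S)$. Moreover, it identifies the elements below a given element of $\cQ\setminus\cQ'$ with the trees below its image. The simplices of $|\cQ|$ that are not in $|\cQ'|$ thus correspond bijectively to the simplices of $|\cP|$ whose largest vertex has skeleton $S$. In other words, adding $\sk^{-1}(S)$ amounts to attaching $|\cQ|$ along $|\cQ'|$. We have to show that $|\cQ'|\subset|\cQ|$ is a homotopy equivalence.

\emph{Step 2: Membership in $\cQ$.} Choose a step $v$ of $S$ of index greater than $i_0$ and put $B=B_v$. The two half-edges at $v$ belong to different edges, as $S$ has no interior edge. Label the edge that is full at $v$ by the subgroup $B$, and the other edge by the subgroup $0$. We can then write a pair as $(C,O)$. Here $C$ is the chain of subgroups of $B$ formed by $C_v$ and the labels of the retained edges at $v$, and $O$ comprises all other data. Denote the associated tree by $T(C,O)$. We claim that, for nonempty chains $C$ and $C'$,
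\begin{equation}
\label{eq: membership}
(C,O)\in\cQ\ \text{ and }\ \min C'\leq\min C\quad\Longrightarrow\quad(C',O)\in\cQ.
\end{equation}

If $U'<U$ are consecutive in $C$ then the corresponding edges meet in a vertex of valence 2 of $G\backslash T(C,O)$, at which the edge $U$ is full. Removing $U$ from $C$ is therefore an elementary collapse. Hence $T(C,O)$ has the same elliptic subgroups as $T(\{\min C\},O)$, and it suffices to prove (\ref{eq: membership}) for $C=\{U\}$ and $C'=\{U'\}$ with $U'<U$. The tree $T(\{U',U\},O)$ is a collapse of a tree in $\cP$ and collapses onto $T(\{U\},O)\in\cP$. So it lies in $\cP$, and therefore so does $T(\{U'\},O)$. This proves the claim.

\emph{Step 3: Deforming $\cQ$ into $\cQ'$.} Let $B_0\leq B$ be the socle, i.e., the subgroup generated by the elements of prime order. The group $B$ is a quotient of $\Z^n$, so $|B_0|\leq i_0<|B|$ by Lemma~\ref{lem: primes}. Thus $B_0$ is a proper subgroup that meets every nontrivial subgroup of $B$ nontrivially.

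List all subgroups of $B$ as $U_1,\ldots,U_m$ in order of nondecreasing cardinality. For $0\leq i\leq m$, put $s_i(U)=U\cap B_0$ if $U\in\{U_1,\ldots,U_i\}$, and $s_i(U)=U$ otherwise. Each $s_i$ preserves inclusions of subgroups, so it maps chains to chains.

For a chain $C$ and $i\geq1$, the set $t_i(C)=s_{i-1}(C)\cup s_i(C)$ is also a chain. Indeed, it equals $s_i(C)$ if $U_i\notin C$. Otherwise it equals $s_i(C)\cup\{U_i\}$, where $s_i(U)\leq U_i$ for $U\leq U_i$ and $s_i(U)=U$ for $U>U_i$.

Apply $s_i$ and $t_i$ to the first entry of $(C,O)$. These operations fix the empty chain and do not increase the minimum of a nonempty chain. By (\ref{eq: membership}), they define order-preserving maps $\cQ\to\cQ$. They never introduce $0$ or $B$ into a chain that did not contain it, so they preserve $\cQ'$. The relations
$$\mathrm{id}=s_0\leq t_1\geq s_1\leq t_2\geq\dots\leq t_m\geq s_m$$
show that the identity of $(|\cQ|,|\cQ'|)$ is homotopic to $s_m$ as a map of pairs. Finally, $s_m(C)$ never contains $B$, so $s_m(\cQ)\subseteq\cQ'$. Hence $s_m$ is a homotopy inverse of the inclusion $|\cQ'|\subset|\cQ|$.
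\end{proof}

\subsection{Stabilizers and finite subgroups}

The next two lemmas adapt known results to our situation; compare \cite[Section~3]{Le07} for the first, and \cite{Cl07} and \cite[Section~8]{GL07} for the second.

\begin{lem}
\label{lem: stabilizer}
Let $T\in\cP$ have $k$ orbits of edges. Its stabilizer in $\Out(G)$ has a subgroup of index at most $(2k)!$ that admits a homomorphism to $\GL_n(\Z)$ whose kernel is abelian and generated by at most $2nk$ elements.
\end{lem}

\begin{proof}
An automorphism $\Phi$ that fixes $T$ is represented by a simplicial automorphism $f$ of $T$, which is unique by irreducibility \cite{CM87}. The stabilizer thus permutes the $2k$ half-edges of $G\backslash T$, and we pass to the kernel of this action. Fix a vertex $o$. Each outer class in the kernel contains some $\Phi$ with $f(o)=o$, which is unique up to composition with $\ad_g$ for $g\in G_o$. Restriction to the abelian group $G_o$ gives a homomorphism to $\Aut(G_o)\cong\GL_n(\Z)$.

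Suppose that $\Phi$ is the identity on $G_o$, so that $\Delta(\Phi)=1$. For every vertex $v$ there is $g_v\in E$ with $f(v)=g_vv$. This follows by induction on the distance from $o$: if $e$ is an edge at $v$ then $g_v^{-1}f(e)$ lies in the $G_v$-orbit of $e$. Both $\Phi$ and $\ad_{g_v}$ map $G_v$ to $G_{f(v)}$ and preserve the values of $\iota$, so they agree on $G_v$.

Thus $\Phi$ acts trivially on the quotient graph and on all vertex groups. Since the vertex groups are abelian, its outer class lies in the group of twists of $T$. This group is a quotient of a product of vertex groups with one factor for each half-edge (\cite{BJ96}, \cite[Sections~2 and 3]{Le05}), and hence a quotient of $\Z^{2nk}$.
\end{proof}

\begin{lem}
\label{lem: fixed point}
Every finite subgroup of $\Out(G)$ fixes a tree in $\cP$.
\end{lem}

\begin{proof}
Let $\widehat G\leq\Aut(G)$ be the preimage of the finite subgroup. Choose coset representatives $\Phi_i$ of $\Inn(G)$ in $\widehat G$ and Lipschitz maps $f_i\colon T_0\to T_0$ representing them, taking the identity for the trivial coset. Assign the map $g\circ f_i$ to $\ad_g\circ\Phi_i$. This is well defined, as the center of $G$ acts trivially on $T_0$. By cocompactness, two Lipschitz maps that represent the same automorphism are at bounded distance. As there are only finitely many $f_i$, we obtain a cobounded quasi-action of $\widehat G$ on $T_0$.

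The tree $T_0$ has bounded valence, and it is bushy because it is irreducible and cocompact. By Mosher-Sageev-Whyte \cite[Theorem~1]{MSW03}, every cobounded quasi-action on such a tree is quasi-conjugate to an isometric action on a tree $T'$ of bounded valence. A subgroup of $G$ has bounded orbits in $T'$ if and only if it has bounded orbits in $T_0$, so the two trees have the same elliptic subgroups. The minimal $G$-invariant subtree of $T'$ is $\widehat G$-invariant and defines the required element of $\cP$.
\end{proof}

\begin{cor}
\label{cor: bounds}
The group $\Out(G)$ has finite rational cohomological dimension. There is a number $J$ such that every finite subgroup of $\Out(G)$ has an abelian subgroup of index at most $J$.
\end{cor}

\begin{proof}
Short trees have boundedly many orbits of edges, and $\GL_n(\Z)$ has finite virtual cohomological dimension. By Lemma~\ref{lem: stabilizer}, the stabilizers of the simplices of $|\cS|$ thus have uniformly bounded rational cohomological dimension. The first claim follows from Theorem~\ref{thm: spine} and the equivariant spectral sequence \cite[VII.7]{Br82}.

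A finite subgroup fixes a tree by Lemma~\ref{lem: fixed point}. It then fixes the skeleton of this tree, which has at most $k_0$ orbits of edges. Finite subgroups of $\GL_n(\Z)$ embed into $\GL_n(\Z/3\Z)$, so by Lemma~\ref{lem: stabilizer} we may take $J=(2k_0)!\cdot|\GL_n(\Z/3\Z)|$.
\end{proof}

\section{The Tits alternative}
\label{sec: tits}

The Tits alternative passes to subgroups, finite-index overgroups, extensions, and quotients by solvable normal subgroups. It holds for $\GL_d(\Q)$ by \cite[Theorem~1]{Ti72}. For free groups we use the following strong form.

\begin{thm}[Bestvina-Feighn-Handel \cite{BFH00,BFH05,BFH04}]
\label{thm: BFH}
A subgroup of $\Out(F_r)$ that contains no nonabelian free group is finitely generated and virtually abelian.
\end{thm}

\subsection{Proof of the main theorem}

\begin{lem}
\label{lem: uniform}
Let $G$ be a nonsolvable GBS group. There is a number $J'$ such that every finitely generated virtually abelian subgroup $A\leq\Out(G)$ has a solvable subgroup of index at most $J'$ and derived length at most 3.
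\end{lem}

\begin{proof}
Let $d$ be the rational cohomological dimension of $\Out(G)$ and let $J$ be as in Corollary~\ref{cor: bounds}. Let $A_0$ be a free abelian normal subgroup of finite index in $A$. Its rank is at most $d$, so its centralizer $A_1$ in $A$ has index at most $|\GL_d(\Z/3\Z)|$.

The center of $A_1$ has finite index, so by Schur's theorem $P=[A_1,A_1]$ is finite. As $P$ has an abelian subgroup of index at most $J$, it has a characteristic abelian subgroup $P_0$ of index at most $J^2$ by the Chermak-Delgado theorem \cite[Theorem~1.41]{Is08}. The kernel $A_2$ of the conjugation action of $A_1$ on $P/P_0$ has index at most $(J^2)!$ in $A_1$. The commutator subgroup of $A_2$ lies in $A_2\cap P$, whose image in $P/P_0$ is central. Hence the second derived subgroup of $A_2$ lies in the abelian group $P_0$.
\end{proof}

\begin{thm}[Tits alternative]
\label{thm: tits}
Let $G$ be a GBS group of any rank. Every subgroup of $\Out(G)$, and every subgroup of $\Aut(G)$, is virtually solvable or contains a nonabelian free group.
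\end{thm}

\begin{proof}
Suppose first that $G$ is nonsolvable. By Proposition~\ref{prop: series}, Theorem~\ref{thm: BFH}, and Tits' theorem, $\Out(G)/K$ satisfies the Tits alternative. To treat $\Out(G)$, it thus suffices to show that a subgroup $H\leq K$ without nonabelian free subgroups is virtually solvable.

Write the countable group $H$ as an increasing union of finitely generated subgroups $H_i$. By Theorem~\ref{thm: embedding}, a finite-index subgroup of $H_i$ embeds into $\Out(L_i)\times\Z$ for some finitely generated free group $L_i$. Its projection to $\Out(L_i)$ contains no nonabelian free group, so $H_i$ is virtually abelian by Theorem~\ref{thm: BFH}.

Let $\mathcal{X}_i$ be the set of solvable subgroups of $H_i$ of index at most $J'$ and derived length at most 3. This set is finite, and it is nonempty by Lemma~\ref{lem: uniform}. Intersection with $H_i$ maps $\mathcal{X}_{i+1}$ to $\mathcal{X}_i$. By K\"onig's lemma, there are $A_i\in\mathcal{X}_i$ with $A_{i+1}\cap H_i=A_i$ for all $i$. Their union is a solvable subgroup of $H$ of index at most $J'$.

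The group $G$ itself satisfies the Tits alternative, since $N$ is free and $G/N$ embeds into $V\rtimes F$. Hence so do its central quotient $\Inn(G)$ and the extension $\Aut(G)$.

Suppose now that $G$ is solvable. Then $\Inn(G)$ is solvable, so it suffices to treat $\Aut(G)$. If $T_0$ is a point or a line then $G$ is polycyclic, and $\Aut(G)$ is linear over $\Z$ by \cite{Mer70}. Otherwise, $G$ fixes an end of $T_0$. The elliptic elements then form a subgroup $A$ with $G/A\cong\Z$, namely the increasing union of the vertex stabilizers along a ray to this end. This subgroup is torsion-free abelian of rank $n$, and it is characteristic by Lemma~\ref{lem: invariant}. The homomorphism $\Aut(G)\to\GL(A\otimes\Q)\times\Aut(G/A)$ has abelian kernel, and the claim follows from Tits' theorem.
\end{proof}

By Example~\ref{ex: pruefer}, one cannot replace ``virtually solvable'' by ``virtually polycyclic'', even in rank 1.

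\subsection{Applications}

A countable group is \emph{boundary amenable} if it admits a topologically amenable action on a compact Hausdorff space. By a \emph{higher rank lattice} we mean an irreducible lattice in a connected semisimple Lie group of real rank at least 2 with finite center and no compact factors.

\begin{cor}
\label{cor: consequences}
Let $G$ be a nonsolvable GBS group of rank $n$.
\begin{enumerate}
\item The amenable subgroups of $\Out(G)$ are virtually solvable, and their Hirsch lengths are uniformly bounded.
\item The group $\Out(G)$ is boundary amenable. In particular, all its subgroups satisfy the Novikov conjecture.
\item If $n=1$ then every homomorphism from a higher rank lattice to $\Out(G)$ has finite image.
\end{enumerate}
\end{cor}

\begin{proof}
The Hirsch length of a solvable group is at most its rational cohomological dimension \cite{St70}. So (1) follows from Theorem~\ref{thm: tits} and Corollary~\ref{cor: bounds}.

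Boundary amenability holds for solvable groups, for countable linear groups \cite{GHW05}, and for $\Out(F_r)$ \cite{BGH22}. It passes to subgroups, finite-index overgroups, extensions, and increasing unions; see \cite[Chapter~5]{BO08}. It therefore holds for $K$ by Theorem~\ref{thm: embedding}, and then for $\Out(G)$ by Proposition~\ref{prop: series}. It implies the Novikov conjecture by \cite{Hi00}.

Higher rank lattices are finitely generated and have finite abelianization, and their images in $\Out(F_r)$ are finite \cite{BW11}. The same applies to their finite-index subgroups. For $n=1$, Proposition~\ref{prop: series} thus shows that a finite-index subgroup of the lattice maps into $K$. By Theorem~\ref{thm: embedding}, the image of a further finite-index subgroup embeds into $\Out(L)\times\Z$, and so it is finite.
\end{proof}

For the last application we use the following result of Horbez \cite[Section~7]{Ho14}. Let $W$ be torsion-free and hyperbolic relative to finitely generated subgroups $P_1,\ldots,P_k$. If all $P_i$ and all $\Out(P_i)$ satisfy the Tits alternative then so does the subgroup of $\Out(W)$ that preserves the conjugacy class of each $P_i$.

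\begin{cor}
\label{cor: relhyp}
Let $W$ be a torsion-free group that is hyperbolic relative to finitely many GBS groups. Then $\Out(W)$ satisfies the Tits alternative. This applies to the fundamental group of every finite graph of torsion-free hyperbolic groups with cyclic edge groups.
\end{cor}

\begin{proof}
We may discard the cyclic peripheral subgroups. Let $P$ be a peripheral subgroup and $\Phi\in\Aut(W)$. The noncyclic group $\Phi(P)$ commensurates an infinite abelian subgroup $A$. If $A$ contained a loxodromic element, its commensurator would be virtually cyclic and hence cyclic. So $A$ meets a maximal parabolic subgroup nontrivially. By malnormality, this subgroup contains $A$, and then also $\Phi(P)$. Applying the same argument to $\Phi^{-1}$, we see that $\Out(W)$ permutes the finitely many conjugacy classes of peripheral subgroups. We saw in the proof of Theorem~\ref{thm: tits} that GBS groups satisfy the Tits alternative. The first claim now follows from that theorem and Horbez's result.

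For the second claim, we recall why such a graph of groups is hyperbolic relative to GBS groups of rank 1. This property passes to free products, so we may assume that all edge groups are infinite. A \emph{cylinder} of the Bass-Serre tree is a maximal subtree whose edge stabilizers are commensurable. In a torsion-free hyperbolic group, the commensurator of an infinite cyclic subgroup is maximal cyclic. Hence the stabilizer of a cylinder acts on it cocompactly with infinite cyclic stabilizers, and so it is a GBS group.

In the tree of cylinders \cite{GL11}, every edge joins a cylinder to a vertex of the original tree. At each vertex of the latter kind, the incident edge groups of the quotient graph of groups are pairwise nonconjugate maximal cyclic subgroups. The vertex group is hyperbolic relative to them \cite[Theorem~7.11]{Bo12}. By Dahmani's combination theorem \cite[Theorem~0.1]{Da03}, the whole group is hyperbolic relative to the stabilizers of the cylinders.
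\end{proof}

\end{document}
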